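\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\freq}{freq}

\title{A short proof that patterns have frequencies\\
in smooth sequences over $\{1,3\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Jamet, Marcovici, Poirier and de la Rue have shown that the smooth sequences
over $\{1,3\}$ with a prescribed sequence of types form a uniquely ergodic
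subshift, so that every pattern has a frequency in every smooth sequence. We
give a short and elementary proof of this theorem. At each scale the sequences
are cut into blocks, and one fixed word fills at least a fifth of every block;
a monotonicity argument does the rest. The same blocks yield the
characterization of minimality, and decide unique ergodicity over every
alphabet of two odd letters.
\end{abstract}

\section{Introduction}

The Oldenburger--Kolakoski sequence $1\,22\,11\,2\,1\,22\,1\,22\,11\dots$
\cite{Old39,Kol65} lists the lengths of its own \emph{runs}, that is, of its
maximal blocks of equal letters. Keane \cite{Kea91} asked whether its letters
have frequency $1/2$, and it is still not known whether they have a frequency
at all.

The question makes sense for a much larger family. Let $\Sigma$ be an alphabet
of two positive integers. The \emph{derivative} $\Delta x$ of a sequence $x$
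is the sequence of the lengths of its runs, and $x$ is \emph{smooth} if all the
$\Delta^n x$, $n\ge0$, are infinite sequences over $\Sigma$. Writing $|u|_w$
for the number of occurrences of a non-empty word $w$ in a word $u$, one asks
for the existence of the \emph{frequency}
\[
 \freq_x(w):=\lim_{N\to\infty}\frac{|x_0\cdots x_{N-1}|_w}{N}.
\]

When both letters are odd, substitutions become available. Sing observed that
the fixed points of $\Delta$ are then generated by a primitive substitution on
three blocks of length two \cite{BS04,Sing}. Brlek, Jamet and Paquin
\cite{BJP08} computed letter frequencies for lexicographically extremal smooth
sequences. For $\Sigma=\{1,3\}$, Jamet, Marcovici, Poirier and de la Rue
attached to each smooth sequence a \emph{type sequence} $\tau\in\{0,1\}^\NN$
(Definition~\ref{def:type}). Let $X\subset\{1,3\}^\ZZ$ be the set of
bi-infinite smooth sequences, and $X_\tau$ the set of those with type sequence
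$\tau$. Their main result is the following.

\begin{theorem}[\cite{JMPR}]\label{thm:main}
We have
\[
 X=\bigsqcup_{\tau\in\{0,1\}^\NN}X_\tau ,
\]
and each $X_\tau$ is a non-empty uniquely ergodic subshift. If $\mu_\tau$
denotes its invariant probability measure, then $\freq_x(w)=\mu_\tau([w])$ for
every word $w$ and every smooth sequence $x$, one-sided or bi-infinite, with
type sequence $\tau$.
\end{theorem}

We know of two earlier approaches.
\begin{enumerate}
\item The proof in \cite{JMPR} recodes smooth sequences over four letters and
follows limits of empirical measures through the successive derivatives. Letter
frequencies are identified by showing that two homographies contract a planar
domain. Longer words are treated next, and the result is carried back to
$X_\tau$ through an induced system.
\item Cassaigne and Henry \cite{CH} use Sing's blocks to give an $S$-adic
representation of the one-sided smooth sequences over two letters of the same
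parity. Combining general results on $S$-adic sequences with further
arguments, they study recurrence and factor complexity, and obtain uniform
frequencies for a class that includes all smooth sequences over $\{1,3\}$.
They also show that many of the latter are not linearly recurrent.
\end{enumerate}

Our proof rests on one observation. For each $n$, the elements of $X_\tau$ are
concatenations of four blocks, which all contain the same word $B_n$ and are
\emph{at most five times as long as $B_n$}. Consequently, the least density of
a pattern among the blocks increases to a limit, and these limits add up to~$1$
over the patterns of a given length. This forces them to be the frequencies.
All patterns and all $\tau$ are handled at once, directly on $\{1,3\}$. No
matrices, primitivity, recurrence or complexity estimates are needed, and the
only result we quote is the existence of invariant measures.

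Several ingredients are borrowed, although we prove all that we use. The types
come from \cite{JMPR}. The blocks are those of Sing, iterated as in \cite{CH}.
Lemma~\ref{lem:freq} is a version for words of the Markov--Doeblin argument for
stochastic matrices with a positive column (see \cite{Seneta}); for related
criteria of unique ergodicity, see \cite{Bos92,BKMS13,BKK}. Our contribution is
the length estimate (Lemma~\ref{lem:fifth}), and the remark that this argument
then gives the whole theorem.

The blocks are built in Section~\ref{sec:objects}, and Theorem~\ref{thm:main}
is proved in Section~\ref{sec:UE}. The remaining sections are by-products:
Section~\ref{sec:minimal} recovers the minimality criterion of \cite{JMPR}, and
Section~\ref{sec:persp} answers questions left open in \cite{JMPR,CH} about
other odd alphabets.

\section{Objects and tools}\label{sec:objects}

\subsection{Symbolic dynamics and ergodic theory}\label{sec:basic}

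Let $S$ be the shift on $\Sigma^\ZZ$, and let $[w]$ be the set of sequences in
which $w$ occurs at index $0$. A \emph{subshift} is a non-empty closed set $Z$
with $SZ=Z$. It is \emph{minimal} if all its elements have the same factors. By
the Krylov--Bogolyubov theorem it carries an $S$-invariant probability measure,
and it is \emph{uniquely ergodic} if there is only one.

Suppose that each word $w$ has the same frequency $f(w)$ in all the elements of
$Z$. By dominated convergence, any invariant probability measure $\mu$ on $Z$
satisfies $\mu([w])=\int\freq_x(w)\,d\mu(x)=f(w)$. Hence $Z$ is uniquely
ergodic.

\subsection{Type}

Until Section~\ref{sec:persp} we take $\Sigma=\{1,3\}$, and we write
$\bar1=3$, $\bar3=1$. Each letter of $\Delta x$ \emph{encodes} a run of $x$,
the letter at index $0$ encoding the run that contains $x_0$. Shifting a
bi-infinite sequence only shifts its derivative.

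Let $x$ be smooth. The first letter $c$ of a run of $\Delta x$ encodes a run of
$x$, made of some letter $c'$. To reach the next run of $\Delta x$ we move by
an odd number of letters of $\Delta x$, hence by an odd number of runs of $x$,
so that $c$ and $c'$ both change. Therefore either $c'=c$ for all runs of
$\Delta x$, or $c'=\bar c$ for all of them.

\begin{definition}\label{def:type}
The \emph{type} of $x$ is $0$ in the first case and $1$ in the second. The
\emph{type sequence} of $x$ is $(\tau_n)_{n\ge0}$, where $\tau_n$ is the type
of $\Delta^nx$.
\end{definition}

This agrees with \cite{JMPR}, where the test is made on the runs of length~$3$:
in type~$0$, the runs $111$ and $333$ of $\Delta x$ encode $131$ and
$333111333$, and in type~$1$ they encode $313$ and $111333111$. By definition,
the sets $X_\tau$ partition $X$.

\subsection{Integration and blocks}

For $c\in\Sigma$ and a finite, one-sided or bi-infinite sequence $u$ over
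$\Sigma$, we set
\[
 I_c(u):=\cdots\bar c^{\,u_{-1}}\;c^{u_0}\,\bar c^{\,u_1}\,c^{u_2}\cdots,
\]
with the run $c^{u_0}$ starting at index $0$. Thus $\Delta I_c(u)=u$.
Conversely, if $x$ is smooth and a run of $c$'s starts at index $0$ in $x$,
then $x=I_c(\Delta x)$.

Fix $\tau\in\{0,1\}^\NN$, and let $(c_n)_{n\ge0}$ be either of the two
sequences over $\Sigma$ such that
\begin{equation}\label{eq:c}
 c_{n+1}=c_n\iff\tau_n=0 .
\end{equation}
Put $J_n:=I_{c_0}\circ\cdots\circ I_{c_{n-1}}$, with $J_0$ the identity. We
call \emph{pairs} of $u$ the words $u_{2i}u_{2i+1}$. The map $I_c$ acts pair by
pair, and the image of each pair splits again into pairs:
\begin{equation}\label{eq:pairs}
\begin{aligned}
 I_c(11)&=c\bar c, & I_c(13)&=c\bar c\;\;\bar c\bar c,\\
 I_c(31)&=cc\;\;c\bar c,\qquad & I_c(33)&=cc\;\;c\bar c\;\;\bar c\bar c .
\end{aligned}
\end{equation}
It follows that $J_n$ also acts pair by pair.

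\begin{definition}
The \emph{blocks of level $n$} are the four words $J_n(v)$, $v\in\Sigma^2$. We
name three of them:
\[
 A_n:=J_n(11),\qquad B_n:=J_n(c_n\bar c_n),\qquad C_n:=J_n(33).
\]
\end{definition}

Applying $J_n$ to \eqref{eq:pairs} with $c=c_n$, we find that the four blocks
of level $n+1$ are the four entries of the relevant row below.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & A_{n+1} & B_{n+1}\text{ if }\tau_n=1 & B_{n+1}\text{ if }\tau_n=0 & C_{n+1}\\
 \hline
 c_n=1 & B_n & A_nB_n & B_nC_n & A_nB_nC_n\\
 c_n=3 & B_n & B_nA_n & C_nB_n & C_nB_nA_n
\end{array}
\end{equation}
Note that every entry contains $B_n$.

\subsection{Block structure of $X_\tau$}

Let $Z_n$ be the set of all bi-infinite concatenations of blocks of level $n$,
with arbitrary origin. Equivalently, $Z_n$ consists of the shifts of the
sequences $J_n(u)$, $u\in\Sigma^\ZZ$. As there are finitely many blocks, $Z_n$
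is a subshift, and $Z_{n+1}\subset Z_n$ by \eqref{eq:table}.

\begin{proposition}\label{prop:blocks}
We have $X_\tau=\bigcap_{n\ge0}Z_n$. In particular, $X_\tau$ is a subshift.
\end{proposition}

\begin{proof}
Let $x\in X_\tau$ and $n\ge1$. Choose a shift $u$ of $\Delta^nx$ in which a run
of $c_n$'s starts at index $0$. By Definition~\ref{def:type} and \eqref{eq:c},
the letter $u_0$ encodes a run of $c_{n-1}$'s in $\Delta^{n-1}x$. So
$I_{c_{n-1}}(u)$ is a shift of $\Delta^{n-1}x$, in which a run of $c_{n-1}$'s
starts at index $0$. Repeating this step, we find that $J_n(u)$ is a shift of
$x$, that is, $x\in Z_n$.

Conversely, let $x\in\bigcap_nZ_n$. For each $n$, since $x\in Z_{n+2}$, the
derivative $\Delta^nx$ is a shift of some $I_{c_n}(I_{c_{n+1}}(u))$. Hence $x$
is smooth. Reading the type of this sequence at index $0$, we see that it is
$0$ exactly when $c_{n+1}=c_n$. So $x\in X_\tau$.

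Finally, a decreasing intersection of subshifts is non-empty by compactness,
and is thus a subshift.
\end{proof}

\section{Unique ergodicity}\label{sec:UE}

\subsection{Lengths of the blocks}

Let $\alpha_n$, $\beta_n$, $\gamma_n$ be the lengths of $A_n$, $B_n$, $C_n$.

\begin{lemma}\label{lem:fifth}
We have $\beta_n\to\infty$, and every block of level $n+1$ has length at most
$5\beta_n$.
\end{lemma}

\begin{proof}
We have $\alpha_0=\beta_0=\gamma_0=2$, and \eqref{eq:table} shows that
$\alpha_n\le\beta_n\le\gamma_n$ and
\[
 \alpha_{n+1}=\beta_n,\qquad \beta_{n+1}\ge\alpha_n+\beta_n,\qquad
 \gamma_{n+1}=\alpha_n+\beta_n+\gamma_n .
\]
So $\beta_n\to\infty$. The inequality $\gamma_n\le\alpha_n+2\beta_n$ holds for
$n=0$, and then for all $n$, because it implies
\[
 \gamma_{n+1}\le2\alpha_n+3\beta_n\le\alpha_{n+1}+2\beta_{n+1}.
\]
Hence the longest block of level $n+1$ has length
$\gamma_{n+1}\le2\alpha_n+3\beta_n\le5\beta_n$.
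\end{proof}

\subsection{Frequencies of finite words}

For Theorem~\ref{thm:main} we only need the next lemma with $r_n\ge1/5$. The
general statement has the same proof and will serve in
Section~\ref{sec:persp}.

\begin{lemma}\label{lem:freq}
For $n\ge0$, let $W_n$ be a finite set of non-empty words and let $B_n\in W_n$.
Assume that
\begin{itemize}
\item every word of $W_{n+1}$ is a concatenation of words of $W_n$, at least
one of which is $B_n$;
\item $|B_n|\to\infty$ and $\sum_nr_n=\infty$, where
$r_n:=|B_n|/\max_{U\in W_{n+1}}|U|$.
\end{itemize}
Then for each word $w$ there is a number $f(w)$ with the following property. If
$x$ is, for every $n$, an infinite concatenation of words of $W_n$, then
$|u|_w/|u|\to f(w)$ as the length of the factor $u$ of $x$ tends to infinity.
\end{lemma}

\begin{proof}
Set $m_n(w):=\min_{U\in W_n}|U|_w/|U|$. Cut a word $U\in W_{n+1}$ into words of
$W_n$, one of them being $B_n$. Counting only the occurrences of $w$ that lie
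inside a piece, we get
\[
 |U|_w\ge m_n(w)\,|U|+\bigl(|B_n|_w-m_n(w)\,|B_n|\bigr).
\]
The bracket is non-negative, so dividing by $|U|$ gives
\begin{equation}\label{eq:gain}
 m_{n+1}(w)-m_n(w)\ge r_n\left(\frac{|B_n|_w}{|B_n|}-m_n(w)\right)\ge0 .
\end{equation}
Thus $m_n(w)$ increases to a limit $f(w)\le1$.

Fix $k\ge1$, and let $M_n$ and $M$ be the sums of $m_n(w)$ and of $f(w)$ over
the words $w$ of length $k$. The word $B_n$ contains at least $|B_n|-k$
occurrences of such words, so summing \eqref{eq:gain} gives
\[
 M_{n+1}-M_n\ge r_n\left(1-\frac{k}{|B_n|}-M\right).
\]
If $M<1$, the right-hand sides would add up to $+\infty$, whereas $M_n$ is
bounded. Hence $M\ge1$.

For fixed $n$, a factor $u$ of $x$ is a concatenation of words of $W_n$, apart
from a prefix and a suffix of bounded length. So
$\liminf_{|u|\to\infty}|u|_w/|u|$ is at least $m_n(w)$ for every $n$, hence at
least $f(w)$. But the ratios $|u|_w/|u|$, $|w|=k$, have sum at most $1$, while
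their lower bounds $f(w)$ have sum $M\ge1$. Therefore each ratio converges to
$f(w)$.
\end{proof}

\subsection{Unique ergodicity of $X_\tau$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W_n$ be the set of blocks of level $n$. By \eqref{eq:table} and
Lemma~\ref{lem:fifth}, Lemma~\ref{lem:freq} applies with $r_n\ge1/5$. By
Proposition~\ref{prop:blocks}, $X_\tau$ is a subshift, and each word $w$ has
frequency $f(w)$ in all its elements. So $X_\tau$ is uniquely ergodic and
$\mu_\tau([w])=f(w)$ (Section~\ref{sec:basic}).

Now let $x$ be a one-sided smooth sequence with type sequence $\tau$. The
letters $c_n:=(\Delta^nx)_0$ satisfy \eqref{eq:c}, so we may build the blocks
from them. Then $x=J_n(\Delta^nx)$ is a concatenation of blocks of level $n$
for every $n$, and again $\freq_x(w)=f(w)=\mu_\tau([w])$.
\end{proof}

\begin{remark}
Results are also stated in \cite{JMPR} for the recoded subshift $Y_\tau$,
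obtained by regarding each run of $x\in X_\tau$ as a letter. An occurrence of a
word $v$ in the recoding of $x$ amounts to an occurrence in $x$ of the word $w$
formed by the runs of $v$ and one delimiting letter at each end. So $v$ has
frequency $\mu_\tau([w])/\mu_\tau([13]\cup[31])$, and $Y_\tau$ is uniquely
ergodic. By the same correspondence, $Y_\tau$ is minimal if and only if
$X_\tau$ is.
\end{remark}

\section{Minimality}\label{sec:minimal}

The blocks also describe the language of $X_\tau$.

\begin{lemma}\label{lem:language}
The words that occur in $X_\tau$ are exactly the factors of the words $C_n$,
$n\ge0$.
\end{lemma}

\begin{proof}
For $m\ge n$, the word $C_n$ is a factor of $C_m$, so $Z_m\cap[C_n]$ is
non-empty. By compactness, $X_\tau\cap[C_n]$ is non-empty.

Conversely, let $w$ occur in $X_\tau$, and choose $n$ such that all blocks of
level $n$ are longer than $w$. For $v\in\Sigma^2$, the word $I_{c_{n+1}}(v)$
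begins with $c_{n+1}$ and ends with $\bar c_{n+1}$. Hence the first and last
pairs of $I_{c_n}(I_{c_{n+1}}(v))$ do not depend on $v$. So all blocks of level
$n+2$ begin with the same block $P$ of level $n$, and end with the same block
$Q$ of level $n$. Since $X_\tau\subset Z_{n+2}$, the word $w$ is a factor of
$QP$ or of a block of level $n+2$. Now $QP$ occurs in $C_{n+3}$, at the
junction of two blocks of level $n+2$, and every block of level $n+2$ is a
factor of $C_{n+2}$.
\end{proof}

\subsection{Non-minimal cases}

\begin{proposition}\label{prop:nonminimal}
If $\tau_n=1$ for all $n\ge N$, then $X_\tau$ strictly contains a subshift $X'$.
\end{proposition}

\begin{proof}
For $n\ge N$, the words $A_{n+1}$ and $B_{n+1}$ are made of $A_n$ and $B_n$
only. So the sets of bi-infinite concatenations of $A_n$ and $B_n$, $n\ge N$,
decrease to a subshift $X'\subset X_\tau$. For $x\in X'$, the sequence
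$\Delta^Nx$ is a concatenation of $11$ and $c_N\bar c_N$, so it does not
contain $33$.

On the other hand, Lemma~\ref{lem:language} gives a smooth sequence $u$ with
type sequence $(\tau_{N+n})_{n\ge0}$ that contains $33$. Shift it so that a run
of $c_N$'s starts at index $0$. Then $x:=J_N(u)$ satisfies $\Delta^Nx=u$, and
its first $N$ types, read at index $0$, are $\tau_0,\dots,\tau_{N-1}$. Thus
$x\in X_\tau\setminus X'$.
\end{proof}

\subsection{The minimal cases}

\begin{theorem}[\cite{JMPR}]
The subshift $X_\tau$ is minimal exactly when $\tau_n=0$ for infinitely
many~$n$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:nonminimal}. Assume that it
holds. By Lemma~\ref{lem:language}, any word $w$ occurring in $X_\tau$ is a
factor of $C_n$ for all large $n$, in particular for some $n$ with $\tau_n=0$.
Then $w$ is a factor of $B_{n+1}$, hence of every block of level $n+2$, hence
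of every element of $X_\tau$.
\end{proof}

\section{Perspectives}\label{sec:persp}

\subsection{Other odd alphabets}

Let $\Sigma=\{a,b\}$, with $a<b=2q+1$ both odd. Section~\ref{sec:objects} uses
only the parity of the letters, once we set $A_n:=J_n(aa)$, $C_n:=J_n(bb)$ and
replace \eqref{eq:pairs} and \eqref{eq:table} by the formula
\begin{equation}\label{eq:general}
 I_c(st)=(cc)^{(s-1)/2}\;c\bar c\;(\bar c\bar c)^{(t-1)/2}
 \qquad(s,t\in\Sigma).
\end{equation}
Problem~2 of \cite{JMPR} asks whether $X_\tau$ is always uniquely ergodic. In
\cite{CH}, the existence of uniform frequencies (in the sense of the conclusion
of Lemma~\ref{lem:freq}) is left open for some one-sided smooth sequences over
$\{1,b\}$, $b\ge5$. We can answer both questions.

\begin{theorem}
Over $\{a,b\}$, the subshift $X_\tau$ fails to be uniquely ergodic if and only
if $a=1$, $b\ge7$ and $\tau$ contains finitely many $0$s. Every one-sided
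smooth sequence has uniform frequencies.
\end{theorem}

\begin{proof}
By \eqref{eq:general}, each block of level $n+1$ is a factor of $C_{n+1}$, and
is made of at most $b$ blocks of level $n$, including $B_n$. Also
$\beta_{n+1}>\beta_n$. Both conclusions therefore follow as in
Section~\ref{sec:UE} whenever the series of the $r_n=\beta_n/\gamma_{n+1}$
diverges. If $a>1$ or $\tau_n=0$, then $B_{n+1}$ contains $C_n$, so
$r_{n+1}\ge\gamma_n/\gamma_{n+2}\ge b^{-2}$. Thus the series diverges, except
possibly when $a=1$ and $\tau_n=1$ for all $n\ge N$, which we now assume.

For $n\ge N$ we have $A_{n+1}=B_n$. The word $B_{n+1}$ consists of $B_n$ and
$q$ copies of $A_n$, and $C_{n+1}$ has $q$ copies of $C_n$ in addition. Hence,
for $n>N$,
\[
 \beta_{n+1}=\beta_n+q\beta_{n-1},\qquad
 \frac{\gamma_{n+1}}{q^{n+1}}=\frac{\gamma_n}{q^n}+\frac{\beta_{n+1}}{q^{n+1}} .
\]
So $\beta_n$ lies between two positive multiples of $\lambda^n$, where
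$\lambda>0$ solves $\lambda^2=\lambda+q$.
\begin{itemize}
\item If $b=3$, Theorem~\ref{thm:main} applies.
\item If $b=5$, then $\lambda=q=2$ and $\gamma_n=O(n2^n)$. So
$\sum_nr_n=\infty$.
\item If $b\ge7$, then $\lambda<q$ and $\gamma_n=O(q^n)$. The proofs of
Lemma~\ref{lem:language} and Proposition~\ref{prop:nonminimal} hold unchanged
with $b$ in place of $3$. So some factor $w$ of some $C_m$, $m\ge N$, does not
occur in the subshift $X'$, and an invariant measure on $X'$ gives mass $0$ to
$[w]$. However, $|C_n|_w\ge q^{n-m}$ for $n\ge m$, so $|C_n|_w/|C_n|$ stays
away from $0$. The words $C_n$ occur in $X_\tau$, so $w$ does not have uniform
frequency $0$ there: an accumulation point of the empirical measures along
these occurrences is invariant and gives positive mass to $[w]$. Thus $X_\tau$
is not uniquely ergodic.
\end{itemize}
Finally, let $x$ be a one-sided smooth sequence with such a type sequence, and
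let $c_n:=(\Delta^nx)_0$. Then $c_m=1$ for infinitely many $m$, and for these
$m$ the first pair of $\Delta^mx$ is $11$ or $c_m\bar c_m$. Integrating it down
to level $n$, where $N\le n\le m$, produces only pairs $11$ and $c_n\bar c_n$.
Letting $m\to\infty$, we see that $x$ is a concatenation of $A_n$ and $B_n$ for
every $n\ge N$. Lemma~\ref{lem:freq} applies to $W_n=\{A_n,B_n\}$, $n\ge N$,
with $r_n\ge1/(q+1)$.
\end{proof}

The comparison of $\lambda$ with $q$ is an instance of the eigenvalue
phenomenon described in \cite{BKMS10} for non-primitive stationary systems. It
also shows that some length estimate such as Lemma~\ref{lem:fifth} is
necessary: a word common to all the blocks is not enough.

\subsection{Speed of convergence}

We have made no attempt to optimize the constant $1/5$, and
inequality~\eqref{eq:gain} ignores all that the blocks have in common besides
$B_n$.

\begin{problem}
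Over $\{1,3\}$, how fast can $\bigl|\,|u|_w-\mu_\tau([w])\,|u|\,\bigr|$ grow
with $|u|$, for a fixed word $w$ and for words $u$ occurring in $X_\tau$? For
which $\tau$ does it stay bounded?
\end{problem}

\end{document}
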